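\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Band-center peak of the density of states and localization of a one-dimensional Frenkel exciton: Positional disorder with all dipolar couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve, for weak positional disorder $\sigma$, the problem of the band-center peak in the density of states of a Frenkel chain with all dipole-dipole couplings. The peak is proved to be a Dyson singularity with a rounded top. It lies at $3\zeta(3)/16+e_*\sigma^2$, its width is of order $\sigma^3$, its height is of order $1/(\sigma\ln^2\sigma)$, and its core has a $\mathrm{sech}^2$ shape. All constants are explicit. In chains of up to $\sigma^{-11/5}$ sites, the states of the peak are shown to be localized on $\sigma^{-2}$ sites, up to logarithmic factors.
\end{abstract}

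\maketitle

\section{Introduction}

It has been known since the work of Dyson~\cite{Dyson} that a chain with random nearest-neighbor (NN) hopping accumulates states at the band center~\cite{TC,ER}. The fraction of states within $|E|$ of the center vanishes only as $1/\ln^2|E|$. Kotowski and Vir\'ag~\cite{KV} proved this law for general independent hoppings and for a class of correlated ones. Its origin is the sublattice (chiral) symmetry of the NN Hamiltonian. The continuum version was solved by Ovchinnikov and Erikhman~\cite{OE}, and continuum models in which a second noise breaks the symmetry have also been treated~\cite{Bocquet,RMF,HT,CLTT}.

The long-range (LR) dipolar couplings of a Frenkel chain break the chiral symmetry even without disorder. Nevertheless, Fidder {\em et al.}~\cite{Fidder} found a sharp peak in the density of states (DOS) when the positions of the sites are random. Kozlov {\em et al.}~\cite{Kozlov} studied it numerically. They placed it near $0.21$ in units of the NN coupling and saw it move down with growing disorder. They also observed that it has a finite width, and concluded from the inverse participation ratio (IPR) that its states are localized. Their explanation of the width, based on segments cut off by large fluctuations, was qualitative. Later analysis of positional disorder at the band center~\cite{AH} kept only NN couplings, while the recent localization theorem for power-law hopping~\cite{JS} concerns random site energies. To our knowledge, no quantitative theory of the LR peak exists.

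In this paper we give such a theory, with proofs. Section~\ref{Res} states the results. In Sec.~\ref{Ham} the LR Hamiltonian is reduced to a NN chain that has the same number of states below a given energy, up to a controlled error. Section~\ref{DOS} derives the DOS and the localization properties and compares them with the earlier simulations. Section~\ref{Sum} summarizes.

\section{Is the shifted peak a Dyson singularity?}\label{Res}

We take the model of Ref.~\onlinecite{Kozlov}, with unit NN coupling:
\begin{equation}
H_{mn}=-|m-n+\sigma(\delta_m-\delta_n)|^{-3},\qquad H_{nn}=0 .
\end{equation}
The $\delta_n$ are independent and identically distributed, with unit variance. Their law is Gaussian, or else bounded and symmetric. Angle brackets denote disorder averages, and $m_4=\langle\delta_n^4\rangle$. Let ${\cal N}(E)$ be the mean fraction of eigenvalues below $E$ in a chain of $N\to\infty$ sites. Our estimates hold for both the upper and the lower limit.

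Define
\begin{equation}
\omega(k)=-2\sum_{r\ge1}\frac{\cos kr}{r^3},\qquad
s(k)=6\sum_{r\ge1}\frac{\sin kr}{r^4},\qquad
v(k)=24\sum_{r\ge1}\frac{\cos kr}{r^5}.
\end{equation}
With $\beta_p=\sum_{j\ge0}(-1)^j(2j+1)^{-p}$, put
\begin{equation}
E_0=\omega(\tfrac\pi2)=\tfrac3{16}\zeta(3),\quad s_0=s(\tfrac\pi2)=6\beta_4,\quad
\mu=\frac{s_0}{\beta_2}\approx6.48,\quad g(k)=\frac1{\omega(k)-E_0}.
\end{equation}
Write $[u](k)=\frac12\{u(k)+u(\pi-k)\}$. This operation cancels the pole of $g$, so the functions
\begin{equation}
\Sigma_1=[v-v(\tfrac\pi2)-s^2g],\qquad \Sigma_2=-s_0^2[g],\qquad \Sigma_3=s_0[sg]
\end{equation}
are continuous. An overbar denotes the average over $0<k<\pi$. The two constants of the peak are
\begin{equation}
e_*=\overline{\Sigma_1}+\overline{\Sigma_2},\qquad
\kappa^2=2\,\overline{\Sigma_1^2+\Sigma_2^2+2\Sigma_3^2}
+(m_4-3)\bigl(\overline{\Sigma_1}^{\,2}+\overline{\Sigma_2}^{\,2}\bigr).
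\label{const}
\end{equation}
We show below that $\kappa>0$. Set
\begin{equation}
E_*=E_0+e_*\sigma^2,\quad
\Gamma=\frac{2\sqrt2}{\pi}\mu\kappa\sigma^3,\quad
\varepsilon=\frac{E-E_*}{2\mu^2\beta_2\sigma^2},\quad
h=\frac{\kappa\sigma}{\sqrt2\,\mu\beta_2}.
\end{equation}
Finally, for $\varepsilon\ge0$ let $\rho(\theta)=(\sin^22\theta+h^2)^{1/2}$, $\Phi(\theta)=2\varepsilon\int_0^\theta\rho^{-2}$, and $\Delta=\Phi(\pi/2)=\pi\varepsilon/(h\sqrt{1+h^2})$. Define
\begin{equation}
\Omega(\varepsilon,h)=\frac{1-e^{-\Delta}}{2{\cal I}},\qquad
{\cal I}=\int_0^{\pi/2}\!d\theta\int_{\theta-\pi/2}^{\theta}\!d\theta'\,
\frac{e^{\Phi(\theta')-\Phi(\theta)}}{\rho(\theta)\rho(\theta')},
\label{Omega}
\end{equation}
and extend $\Omega$ as an odd function of $\varepsilon$.

Fix any $C_0$ and consider the window $|E-E_*|\le C_0\sigma^2$, for small enough $\sigma$. We write $\ell=\ln(1/\sigma)$. The positive constants $c$, $C$ and those in $O(\cdot)$ depend only on $C_0$ and the law of $\delta_n$.

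{\em (A) Density of states.} Uniformly in the window,
\begin{equation}
{\cal N}(E)=\frac12+\frac{\mu^2\sigma^2}{2}\,\Omega(\varepsilon,h)+O(\sigma^{11/5}).
\label{A}
\end{equation}

{\em (B) Line shape.} For small $|\varepsilon|+h$, with $\Lambda=-\ln(|\varepsilon|+h)$,
\begin{equation}
\Omega=\frac1{\Lambda^2}\tanh\Bigl(\frac{E-E_*}{\Gamma}\Bigr)\{1+O(\Lambda^{-1})\}.
\label{B}
\end{equation}
For fixed $\varepsilon>0$ and $\sigma\to0$, $\Omega$ tends to the Ovchinnikov-Erikhman function $4/\{\pi^2(J_0^2(\varepsilon)+Y_0^2(\varepsilon))\}$.

{\em (C) Localization.} Let $N\le\sigma^{-11/5}$. With probability at least $1-e^{-c\ell^2}$, every normalized eigenvector $\psi$ with energy in the window has all but $O(\sigma^{1/10})$ of its weight on at most $C\sigma^{-2}\ell^{16}$ sites. In particular, its IPR obeys
\begin{equation}
\sum_n\psi_n^4\ge c\,\sigma^2\ell^{-16}.
\label{C}
\end{equation}

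The answer to our question is therefore yes, down to the energy scale $\Gamma$. For $\Gamma\ll|E-E_*|\ll\sigma^2$, Eqs.~(\ref{A}) and (\ref{B}) give Dyson's law $|{\cal N}-\frac12|\simeq\mu^2\sigma^2/(2\ln^2|\varepsilon|)$. In the core, the DOS averaged over any interval $E_*+\Gamma[t_1,t_2]$, with $t_1<t_2$ fixed, is asymptotic to the average of
\begin{equation}
\frac{\mu^2\sigma^2}{2\Gamma\ln^2\sigma}\;\mathrm{sech}^2\Bigl(\frac{E-E_*}{\Gamma}\Bigr).
\label{sech}
\end{equation}

\section{Frenkel Hamiltonian}\label{Ham}

We first replace $\delta_n$ by zero whenever $|\delta_n|>\ell$. Each replacement has rank at most two, so ${\cal N}$ and the moments of $\delta_n$ change by $O(e^{-c\ell^2})$. With probability $1-e^{-c\ell^2}$, no replacement occurs in the chain of statement (C). From now on $|\delta_n|\le\ell$, and $H$ acts on the infinite lattice. Taylor expansion gives, in operator norm,
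\begin{equation}
H=\omega+\sigma V_1+\sigma^2V_2+\sigma^3V_3+O(\sigma^4\ell^4).
\end{equation}
Here translation-invariant operators are denoted by their Fourier symbols, and $V_d$ is homogeneous of degree $d$ in $\delta$. With $r=m-n$,
\begin{equation}
V_1=\delta F-F\delta,\qquad F_{mn}=\frac3{r|r|^3},\qquad
(V_2)_{mn}=-\frac{6(\delta_m-\delta_n)^2}{|r|^5}.
\end{equation}
The symbol of $F$ is $-is(k)$. We put $E=E_0+\sigma^2e$.

\subsection{The ordered chain}\label{Ord}

One has $\omega''(k)=-2\ln(2\sin\frac k2)$. Thus $\omega'$ is strictly concave on $[0,\pi]$. It vanishes at both ends, so it is positive inside. Let $T$ be the NN operator with symbol $-2\cos k$. Then
\begin{equation}
\omega-E_0=wTw,\qquad w(k)>0,\qquad w^2(\pm\tfrac\pi2)=\tfrac12\omega'(\tfrac\pi2)=\beta_2 .
\end{equation}

Fix $\nu=1.9$. The kernels of $\omega$ and $F$ are summable with the weight $(1+|r|)^\nu$, and their symbols are smooth away from $k=0$. If such a symbol vanishes at $\pm\pi/2$, its quotient by $\cos k$ is in the same class, as one sees with a smooth partition of unity. The weighted Wiener-L\'evy theorem~\cite{GRS} says that this summability is preserved by functions analytic near the range of the symbol. Hence $w^{\pm1}$ are in the class too. Every operator $u$ in the class can be divided by $T$:
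\begin{equation}
u=u_0+Tu_1,
\label{div}
\end{equation}
where $u_0$ has finite range and $u_1$ is in the class.

\subsection{Removal of the long-range couplings}

We eliminate couplings order by order, in the spirit of Schrieffer and Wolff~\cite{SW}. The transformation is a congruence rather than a rotation. This suffices, because a congruence preserves the number of negative eigenvalues.

Consider translation-covariant sums of terms $\delta_{i_1}\cdots\delta_{i_d}|m\rangle\langle m'|$ of bounded degree. The diameter of a term is that of its set of indices. Let $\|X\|_\alpha$ be the sum, over terms modulo translations, of the absolute coefficients times $(1+\mathrm{diameter})^\alpha$. This norm is submultiplicative, and the operator norm is at most $\ell^d\|X\|_0$. We write $e=\sum_ie_i|i\rangle\langle i|$ and treat $e_i$ as a variable of degree two attached to site $i$.

Let $n$ be the largest index of the variables in a term. Iterating $|k+1\rangle=-|k-1\rangle-T|k\rangle$, we obtain
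\begin{equation}
|m\rangle=\pm|n'\rangle+T|y\rangle,\qquad n'\in\{n,n+1\},
\end{equation}
where $|y\rangle$ is a signed sum of sites between $m$ and $n'$. Replace $|m\rangle$ and $\langle m'|$ by the first parts of these decompositions, and call the result $\Pi X$. For symmetric $X$ and $\alpha\ge1$, symmetrizing the remainder gives
\begin{equation}
X+TB+B^{\mathsf T}T=\Pi X,\qquad \|B\|_{\alpha-1}+\|\Pi X\|_\alpha\le C\|X\|_\alpha .
\label{red}
\end{equation}
The operator $\Pi X$ is a sum of symmetric $2\times2$ blocks on the sites $(n,n+1)$, and block $n$ involves no $\delta_i$ with $i>n$. For each monomial, the block is fixed by the identity
\begin{equation}
(\varphi,\Pi X\varphi)=(\varphi,X\varphi)\quad\text{whenever }T\varphi=0 .
\label{shell}
\end{equation}

Write $w^{-1}(H-E)w^{-1}=T+\sigma W_1+\sigma^2W_2+\sigma^3W_3+O(\sigma^4\ell^4)$, where the term $-ew^{-2}$ is included in $W_2$. All $\|W_d\|_\nu$ are finite. We take
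\begin{equation}
A=w^{-1}(1+\sigma B_1+\sigma^2B_2+\sigma^3B_3).
\end{equation}
The coefficient of $\sigma^d$ in $A^{\mathsf T}(H-E)A$ is $M_d+TB_d+B_d^{\mathsf T}T$, where
\begin{equation}
M_1=W_1,\qquad M_2=W_2+B_1^{\mathsf T}W_1+W_1B_1+B_1^{\mathsf T}TB_1,
\end{equation}
and $M_3$ is a similar polynomial in $T,W_1,W_2,W_3,B_1,B_2$. We choose the $B_d$ successively.

At first order no decay is lost. Indeed, $W_1$ is a sum of two terms $u\,\delta\,u'$. Applying Eq.~(\ref{div}) to $u$ and $u'$ leaves a finite-range operator, to which we apply Eq.~(\ref{red}). Hence $\|B_1\|_\nu$ and $\|M_2\|_\nu$ are finite. Equation~(\ref{red}) then gives finite $\|B_2\|_{\nu-1}$ and $\|M_3\|_{\nu-1}$.

Let $R=\lceil\sigma^{-2/3}\rceil$. We drop from $\Pi M_2$ the monomials whose variables are more than $R$ apart, at a cost $C\sigma^2\ell^2R^{-\nu}$. We drop from $M_3$ the terms of diameter above $R$, at a cost $C\sigma^3\ell^3R^{1-\nu}$. Reducing what remains of $M_3$ gives $\|B_3\|_0\le CR^{0.1}$ and $\|B_3\|_{\nu-1}\le CR$. The higher orders are $O(\sigma^4\ell^4R^{0.1})$. Altogether,
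\begin{equation}
\|A^{\mathsf T}(H-E)A-{\cal J}\|\le\sigma^{13/4},
\label{cong}
\end{equation}
where
\begin{equation}
{\cal J}=\sum_n\bigl\{p_n|n\rangle\langle n|+q_n|n+1\rangle\langle n+1|
-t_n(|n\rangle\langle n+1|+|n+1\rangle\langle n|)\bigr\}.
\label{J}
\end{equation}
The sequence $(p_n,q_n,t_n)$ is stationary, and its $n$th member depends only on $\delta_{n-R},\dots,\delta_n$. Its terms of order $\sigma^d$ have the parity $(-1)^d$ under $\delta\to-\delta$.

All the operators in Eq.~(\ref{cong}) are norm limits of band matrices. So the restriction of a product to $N$ sites differs from the product of the restrictions by a matrix of arbitrarily small norm plus one of rank bounded in $N$. The restrictions of both factors of $A$ are invertible. By Sylvester's law of inertia, ${\cal N}(E)$ therefore lies between the fractions of negative eigenvalues of ${\cal J}\pm2\sigma^{13/4}$.

\subsection{Coefficients of the effective chain}

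The solutions of $T\varphi=0$ are spanned by $\varphi^c_n=\cos(\pi n/2)$ and $\varphi^s_n=\sin(\pi n/2)$. They satisfy $F\varphi^c=s_0\varphi^s$ and $F\varphi^s=-s_0\varphi^c$. For every solution $\varphi$, it follows that $(\varphi,V_1\varphi)=-2s_0\sum_n\delta_n\varphi_n\varphi_{n+1}$. By Eq.~(\ref{shell}),
\begin{equation}
t_n=1+\sigma\mu\delta_n+O(\sigma^2\ell^2),\qquad p_n,\,q_n=O(\sigma^2\ell^2).
\label{first}
\end{equation}
Thus the effective chain is chiral at first order, although $H$ is not.

For the second order, let $\delta$ have finite support and leave aside the term in $e$. Put $Q=\Pi W_1$ and $\chi=B_1\varphi^c$, so that $T\chi=(Q-W_1)\varphi^c$. Then
\begin{equation}
(\varphi^c,M_2\varphi^c)=(\varphi^c,W_2\varphi^c)+(\chi,(Q+W_1)\varphi^c).
\end{equation}
In Fourier space the last term equals $(Q\varphi^c,T^{-1}Q\varphi^c)-(W_1\varphi^c,T^{-1}W_1\varphi^c)$, with principal values understood. The first of these vanishes, because $Q\varphi^c$ lives on odd sites and $T^{-1}$ changes sign under $k\to k+\pi$. Hence
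\begin{equation}
\beta_2(\varphi^c,M_2\varphi^c)=(\varphi^c,V_2\varphi^c)-(V_1\varphi^c,gV_1\varphi^c).
\end{equation}
The vectors $x=\delta\varphi^c$ and $y=\delta\varphi^s$ live on even and odd sites, respectively. We have $V_1\varphi^c=s_0y-Fx$ and $(\varphi^c,V_2\varphi^c)=(x,\{v-v(\frac\pi2)\}x)$. Keeping only the parts of the kernels that connect these sublattices, we find
\begin{equation}
\beta_2(\varphi^c,M_2\varphi^c)=(x,\Sigma_1x)+(y,\Sigma_2y)+2(y,-i\Sigma_3x).
\label{form}
\end{equation}

Now group the sites into cells $(2j,2j+1)$ and define
\begin{equation}
a_j=-p_{2j}-q_{2j+1},\qquad b_j=-q_{2j}-p_{2j+1},\qquad c_j=\ln t_{2j+1}-\ln t_{2j}.
\end{equation}
By Eq.~(\ref{shell}), the coefficient of $\sigma^2$ in $a_j$ is $a_j^{(2)}=(e-\Sigma^{(j)})/\beta_2$. Here $\Sigma^{(j)}$ collects the retained monomials of Eq.~(\ref{form}) whose largest index is in cell $j$. The variables $\delta_i\delta_{i'}$ ($i<i'$) and $\delta_i^2-1$ are mutually orthogonal. Parseval's identity then gives
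\begin{equation}
\langle a_j^{(2)}\rangle=\frac{e-e_*}{\beta_2}=2\mu^2\varepsilon,\qquad
\mathrm{Var}\,a_j^{(2)}=\frac{\kappa^2}{\beta_2^2}+O(R^{-2\nu}).
\label{mom}
\end{equation}
Moreover, $a_j^{(2)}-\langle a_j^{(2)}\rangle$ has zero mean given the $\delta_i$ with $i<2j$. The same statements hold for $b_j^{(2)}$, by translation through one site.

Since $m_4\ge1$, we have $\kappa^2\ge4\overline{\Sigma_3^2}$. Using $s'(\frac\pi2)=-3E_0$ and $\omega''(\frac\pi2)=-\ln2$, one finds
\begin{equation}
\Sigma_3(\tfrac\pi2)=\frac{3s_0}{32\beta_2^2}\{8\beta_4\ln2-3\beta_2\zeta(3)\}\approx1.45 .
\end{equation}
Therefore $\kappa>0$, and $h$ is of order $\sigma$.

\section{Density of states, localization and discussion}\label{DOS}

We analyze ${\cal J}$ by Pr\"ufer phases and a test function~\cite{Kushner}, as has been done for other weakly disordered NN chains~\cite{SSB}. The phase diffusion we arrive at belongs to the known continuum family~\cite{RMF,CLTT}. What we need in addition are estimates that remain uniform as it degenerates at $h\to0$.

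\subsection{The phase recursion}

Let ${\cal J}\psi=0$ and put $\pi_n=t_{n-1}\psi_{n-1}-q_{n-1}\psi_n$. The vector $(x,y)=(\psi_n,\pi_n)$ advances by one site through four maps: the shear $y\to y-p_nx$, the dilation $(x,y)\to(t_nx,y/t_n)$, the rotation by $\pi/2$, and the shear $y\to y-q_nx$. Only the rotation changes the sign of $x$. By Sturm's theorem, the number of negative eigenvalues on $N$ sites equals the accumulated angle divided by $\pi$, up to $O(1)$.

Let $\xi_j$ be this vector at site $2j$ with the rotations undone, and let $\theta_j$ be its continuous angle. We start from $\xi_0=(1,0)$. The fraction of negative eigenvalues is then
\begin{equation}
\frac12+\lim_{j\to\infty}\frac{\langle\theta_j\rangle}{2\pi j}.
\label{rot}
\end{equation}
The step from $\xi_j$ to $\xi_{j+1}$ consists of six flows, two along each of the fields
\begin{equation}
X_0=x\partial_y,\qquad X_1=-y\partial_x,\qquad Z=y\partial_y-x\partial_x .
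\end{equation}
The total times are $a_j$, $b_j$ and $c_j$, respectively. On functions of $\theta$ these fields act as $\cos^2\theta\,\partial_\theta$, $\sin^2\theta\,\partial_\theta$ and $\sin2\theta\,\partial_\theta$, and $X_0+X_1=\partial_\theta$. Passing to ${\cal J}+\lambda$ adds $\lambda$ to every $p_n$.

\subsection{Two test functions}

Introduce
\begin{equation}
{\cal L}=\tfrac12Z^2+\tfrac12h^2\partial_\theta^2+\varepsilon\partial_\theta .
\end{equation}
On functions of $\theta$ it equals $\frac12(\rho\partial_\theta)^2+\varepsilon\partial_\theta$, while ${\cal L}\ln|\xi|=\sin^22\theta$. In this subsection we take $\varepsilon\ge0$; the other sign follows from $\theta\to-\theta$. With the measure $d\tau=d\theta/\rho$, the period $\pi/2$ has length $\ell+O(1)$. Equation~(\ref{Omega}) thus gives $c\le{\cal I}\le C\ell^2$ and $\Omega\le C$.

Define $f$ by
\begin{equation}
\rho f'(\theta)=\frac1{\cal I}\int_{\theta-\pi/2}^\theta e^{\Phi(\theta')-\Phi(\theta)}\frac{d\theta'}{\rho(\theta')} .
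\end{equation}
Direct differentiation shows that ${\cal L}f=\Omega$. Also $f(\theta+\frac\pi2)=f(\theta)+1$ and $f'>0$, with $f'\ge c\ell^{-2}$ on $[\frac\pi8,\frac{3\pi}8]$.

The stationary density of ${\cal L}$ with respect to $d\tau$ is ${\cal I}^{-1}\int_\theta^{\theta+\pi/2}e^{\Phi(\theta)-\Phi(\theta')}d\tau'$. The stationary mean $\gamma$ of $\sin^22\theta$ therefore satisfies $\gamma\ge c\ell^{-2}$. By the Fredholm alternative, ${\cal L}\tilde f=\gamma-\sin^22\theta$ has a periodic solution $\tilde f$.

We claim that the derivatives $f_k$ of either $f$ or $\tilde f$ obey
\begin{equation}
|f_k|\le C\ell\,(\rho+|\varepsilon|)^{-k},\qquad k=1,2,3 .
\label{der}
\end{equation}
The periodic function $u=\rho f_1$ has bounded mean and solves $\partial_\tau u=-2\varepsilon u/\rho+O(1)$. Integrating over one period from a point where $u$ equals its mean, we get $|u|\le C\ell$. Differentiating the equation for $f$ or $\tilde f$ gives
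\begin{equation}
\tfrac12\rho^2f_{k+1}+\{\varepsilon+(k-\tfrac12)\rho\rho'\}f_k=O\Bigl(1+\sum_{1\le i<k}|f_i|\Bigr),\qquad|\rho'|\le2 .
\label{ode}
\end{equation}
At a maximum of $|f_1|$ we have $f_2=0$, so $\varepsilon|f_1|\le C\ell$. This proves the case $k=1$.

For $k=2,3$, Eq.~(\ref{ode}) with $k-1$ proves the claim wherever $\rho\ge\varepsilon/12$. If the maximum of $|f_k|$ lies outside this region, then $f_{k+1}=0$ there and the brace is at least $\varepsilon/2$. In either case $\max|f_k|\le C\ell\varepsilon^{-k}$, which completes the induction.

\subsection{The density of states}

Let $U$ be either $f(\theta)$ or $\ln|\xi|+\tilde f(\theta)$, so that ${\cal L}U$ is the constant $\Omega$ or $\gamma$. We prove that, for ${\cal J}+\lambda$ with $|\lambda|\le\sigma^3$,
\begin{equation}
U(\xi_{j+1})-U(\xi_j)=2\mu^2\sigma^2{\cal L}U+D_j+D_j'+O(\sigma^{9/4}+\ell|\lambda|/\sigma).
\label{step}
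\end{equation}
Here $|D_j|\le C\sigma\ell^3$, and $D_j$ has zero mean given the cells before $j$. Likewise $|D_j'|\le C\sigma^2\ell^5$, and $D'_j$ has zero mean given the cells before $j-R$. Both depend only on the cells up to $j$.

By Eq.~(\ref{der}), any product of one, two or three of the fields $Z,\sigma X_0,\sigma X_1$ maps $U$ to a function of $\theta$ of size $O(\ell)$. The functions $X_0X_1U$, $X_1X_0U$ and $\varepsilon^2X_i^2U$ are also $O(\ell)$. In terms of the three rescaled fields, all flow times are $O(\sigma\ell^2)$. Taylor's formula therefore gives the increment of $U$ as
\begin{equation}
(c_jZ+a_jX_0+b_jX_1)U+\tfrac12(c_j^2Z^2+a_j^2X_0^2+b_j^2X_1^2)U+\text{mixed terms}+O(\sigma^3\ell^7).
\end{equation}
The mixed terms containing both $X_0$ and $X_1$ are $O(\sigma^4\ell^5)$. The shift $\lambda$ contributes $O(\ell|\lambda|/\sigma)$. In the linear terms, the means of $a_j^{(2)}$ and $b_j^{(2)}$ give $2\mu^2\sigma^2\varepsilon\partial_\theta U$. Their centered parts, together with $\sigma\mu(\delta_{2j+1}-\delta_{2j})ZU$, form $D_j$.

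Up to $O(\sigma^3\ell^7)$, every other term has the form $\sigma^2Y_ju(\theta_j)$. Here $u$ is a product of at most two rescaled fields applied to $U$, and $Y_j=O(\ell^4)$ depends only on $\delta_{2j-R},\dots,\delta_{2j+1}$. Set $\theta_j=\theta_0$ for $j<0$. Since $|u(\theta_j)-u(\theta_{j-R})|\le CR\sigma\ell^3$, we have
\begin{equation}
Y_ju(\theta_j)=\langle Y_j\rangle u(\theta_j)+(Y_j-\langle Y_j\rangle)u(\theta_{j-R})+O(\sigma^{1/3}\ell^7).
\end{equation}
The second terms on the right, multiplied by $\sigma^2$, form $D_j'$.

It remains to list the means $\langle Y_j\rangle$. The order-$\sigma^2$ part of $c_j$ has zero mean by stationarity. The order-$\sigma^3$ parts of $a_j$ and $b_j$ are odd in $\delta$, and so are the leading coefficients of the terms that mix $Z$ with $X_i$. Only the three squares survive. By Eqs.~(\ref{first}) and (\ref{mom}), they give
\begin{equation}
\mu^2\sigma^2Z^2U+\frac{\sigma^4\kappa^2}{2\beta_2^2}(X_0^2+X_1^2)U+O(\sigma^{9/4}).
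\end{equation}
Replacing $X_0^2+X_1^2$ by $\partial_\theta^2$ costs $O(\sigma^4\ell)$, and Eq.~(\ref{step}) follows.

Now take $U=f$ and $\lambda=\pm2\sigma^{13/4}$, average Eq.~(\ref{step}), and sum over $j$. Since $\theta=\frac\pi2f(\theta)+O(1)$, Eq.~(\ref{rot}) equals $\frac12+\frac12\mu^2\sigma^2\Omega+O(\sigma^{9/4}\ell)$ for both signs of $\lambda$. This proves (A).

\subsection{The line shape}

Let $\varepsilon\ge0$ and $\eta=\varepsilon+h$, and call an angle {\em inner} if $|\sin2\theta|<\eta$. The outer angles in one period have $\tau$-measure $\Lambda+O(1)$. On them the function $z=\eta/|\sin2\theta|\le1$ has $\int z\,d\tau=O(1)$.

For two outer angles in Eq.~(\ref{Omega}), $\Phi(\theta)-\Phi(\theta')$ is $O(z+z')$ if no inner interval separates them. Otherwise it is $\Delta+O(z+z')$. Each case has measure $\Lambda^2/2+O(\Lambda)$.

The remaining pairs contribute $O(\Lambda)$. If $\varepsilon\le h$, this holds because the inner angles have bounded $\tau$-measure. If $\varepsilon>h$, then $\partial_\tau\Phi\ge c$ on the inner angles, which bounds the pairs with exactly one inner angle. For two inner angles we use $2/\{\rho(\theta)\rho(\theta')\}\le\rho^{-2}(\theta)+\rho^{-2}(\theta')$ and
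\begin{equation}
\int_{-\infty}^\theta e^{\Phi(\theta')-\Phi(\theta)}\frac{d\theta'}{\rho^2(\theta')}=\frac1{2\varepsilon},
\label{damp}
\end{equation}
together with the analogous integral over $\theta$. Their contribution is $O(\eta/\varepsilon)=O(1)$. Hence
\begin{equation}
{\cal I}=\tfrac12\Lambda^2(1+e^{-\Delta})+O(\Lambda).
\end{equation}
Since $\Delta/2=\{1+O(h^2)\}(E-E_*)/\Gamma$, this gives Eq.~(\ref{B}).

For fixed $\varepsilon>0$, Eq.~(\ref{damp}) and the Cauchy-Schwarz inequality show that angles near the zeros of $\sin2\theta$ contribute uniformly little. We may thus let $h\to0$ under the integral, and only $0<\theta'<\theta$ survives. With $\tau=\frac12\ln\tan\theta$, the exponent becomes $-2\varepsilon\cosh(\tau+\tau')\sinh(\tau-\tau')$. By Nicholson's formula~\cite{Watson},
\begin{equation}
{\cal I}\to\int_0^\infty K_0(2\varepsilon\sinh t)\,dt=\frac{\pi^2}8\{J_0^2(\varepsilon)+Y_0^2(\varepsilon)\}.
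\end{equation}
This completes the proof of (B).

\subsection{Localization}

We use one step of the standard argument with good and bad boxes~\cite{FS}. Cover the window by a grid of energies with spacing $\sigma^{13/4}$, and fix a grid energy $E$. Let $L$ be a multiple of three close to $\sigma^{-2}\ell^{12}$, and put $\lambda_0=\sigma^{16/5}$. On the box $[0,2L]$, let ${\cal J}_\square$ be the sum of the terms $0\le n<2L$ of Eq.~(\ref{J}), plus a site energy $\tan\alpha$ at $2L$. Call the box good if

(i) ${\cal J}_\square$ has no eigenvalue in $[-\lambda_0,\lambda_0]$, and

(ii) $|\xi_{j'}|\ge\sigma^{-20}|\xi_j|$ for all cells of the box with $j'-j\ge L/4$.

For (i), let $\theta^\lambda$ be the final angle for ${\cal J}+\lambda$, including the shear by $-\lambda$ at the last site. It decreases with $\lambda$, and ${\cal J}_\square+\lambda$ is singular exactly when $\theta^\lambda=\alpha$ modulo $\pi$. By Eq.~(\ref{step}),
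\begin{equation}
\langle f(\theta^{-\lambda_0})-f(\theta^{\lambda_0})\rangle\le CL\ell\sigma^{11/5}.
\end{equation}
The left side bounds the probability that (i) fails, integrated over $\alpha\in[\frac\pi8,\frac{3\pi}8]$ with weight $f'(\alpha)$. So there is a nonrandom $\alpha$ in this interval for which that probability is at most $CL\ell^3\sigma^{11/5}$. We fix this $\alpha$.

For (ii), sum Eq.~(\ref{step}) with $U=\ln|\xi|+\tilde f$ over $n\ge L/4$ cells. The drift is at least $cn\sigma^2\ell^{-2}\ge c\ell^{10}$, while $\tilde f$ varies by only $O(\ell^2)$. Azuma's inequality states that a sum of $n$ martingale differences bounded by $b$ exceeds $t$ in modulus with probability at most $2e^{-t^2/2nb^2}$. We apply it to the $D_j$, and to the $D_j'$ in each residue class of $j$ modulo $R+1$. It follows that (ii) fails with probability at most $e^{-c\ell^2}$.

In a good box, $G={\cal J}_\square^{-1}$ has norm at most $1/\lambda_0$. For $m\le n$ we have $G_{mn}=\psi_m\tilde\psi_n/{\cal W}$, where $\psi$ and $\tilde\psi$ obey the left and right boundary conditions and ${\cal W}$ is their Wronskian. Consider the four products of $\psi$ and $\tilde\psi$ on two adjacent sites. Three are ${\cal W}$ times entries of $G$, and the fourth differs from one of these by $O({\cal W})$. Therefore
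\begin{equation}
|G_{mn}|\le C\lambda_0^{-1}\,|\xi_{\lfloor m/2\rfloor}|\big/|\xi_{\lfloor n/2\rfloor}| .
\end{equation}
By (ii), the entries between the middle third and the two ends are $O(\sigma^{16})$.

Translate the box by multiples of $2L/3$, so that the middle thirds cover the lattice. The boxes fall into four families, and within each family they are independent. For $N\le\sigma^{-11/5}$, the mean number of bad boxes in the chain is $O(\ell^3)$. By the binomial tail bound, with probability $1-e^{-c\ell^2}$ there are at most $\ell^4$ bad boxes at every grid energy.

Now let $\psi$ be a normalized eigenvector of the finite chain, extended by zero. Let $E$ be the grid energy nearest to its eigenvalue, and put $\phi=A^{-1}\psi$, which has bounded norm. Up to $O(\sigma^{13/4})$, the vector $(H-E)\psi$ is supported outside the chain. By the weighted bounds on $w^{-1}$ and the $B_d$, the part of $A$ with range above $L$ has norm $O(\sigma^{13/4})$. Equation~(\ref{cong}) then shows that ${\cal J}\phi$ has norm $O(\sigma^{13/4})$ on the sites more than $L$ inside the chain.

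On a good box in this region, ${\cal J}_\square\phi$ equals ${\cal J}\phi$ plus bounded terms at the two ends. Apply $G$ and sum the squared norms over the middle thirds of these boxes. The total weight of $\phi$ there is $O(\sigma^{13/2}\lambda_0^{-2})=O(\sigma^{1/10})$. Consequently $\psi=A\phi$ has weight $O(\sigma^{1/10})$ outside the $CL$-neighborhoods of the bad boxes and of the two chain ends. These neighborhoods contain at most $C\ell^4L$ sites. The Cauchy-Schwarz inequality gives Eq.~(\ref{C}), and (C) is proved.

\subsection{Discussion}

A hand evaluation of Eq.~(\ref{const}), by the trapezoidal rule at $k=0,\pi/4,\pi/2$, gives $e_*\approx-2.9$. For Gaussian disorder it gives $\kappa\approx6.2$. These rough values are not used in the proofs. They yield
\begin{equation}
E_*\approx0.225-2.9\,\sigma^2,\qquad\Gamma\approx36\,\sigma^3 .
\end{equation}
At $\sigma=0.08$, the value used in Ref.~\onlinecite{Fidder}, this puts the peak at $0.207$. It agrees with the reported $0.21$ and with the downward trend seen in Ref.~\onlinecite{Kozlov}, although our error bounds do not cover a specific $\sigma$.

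The results hold for bounded displacements, for which the chain is never cut into segments. At weak disorder, neither the peak nor its width therefore requires large fluctuations. The peak arises because first-order positional disorder at $k=\pi/2$ acts exactly as NN bond disorder, Eq.~(\ref{first}). It is rounded by the second-order site energies, Eq.~(\ref{form}). If only NN couplings are kept in $\omega$, $s$ and $v$, all three $\Sigma_i$ vanish, and so do the shift and the width.

The scale $\sigma^3$ has a simple heuristic reading. A state spread over $\sigma^{-2}$ sites averages random site energies of size $\sigma^2$ down to $\sigma^3$. This is motional narrowing.

\section{Summary}\label{Sum}

For weak positional disorder, the band-center peak of the dipolar Frenkel chain is a Dyson singularity cut off at the energy $\Gamma\propto\sigma^3$. Equation~(\ref{A}) describes its core and its wings with a power-law error, and Eq.~(\ref{const}) fixes its position and width. Its states are localized in chains that exceed the length $\sigma^{-2}$ by a power of $1/\sigma$.

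The limits of these results should be noted. The DOS is controlled on intervals, not pointwise. Statement (C) does not establish localization in the infinite chain, and its exponents are not optimized. We have not derived the peak in the IPR reported in Refs.~\onlinecite{Fidder} and~\onlinecite{Kozlov}.

\end{document}
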